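\documentclass[journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\mA}{\mathrm{A}}
\newcommand{\mB}{\mathrm{B}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\suf}{\mathrm{suf}}

\begin{document}

\title{On the Convergence of Orthogonal/Vector AMP:\\ A Proof by One Orthogonality Relation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Takeuchi proved that the covariance recursions of Bayes-optimal long-memory
orthogonal approximate message-passing (AMP) reduce to the scalar state
evolution of orthogonal/vector AMP, and that they converge to a fixed point.
This paper gives a short, self-contained proof of both statements. The linear
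module and the denoising module are written as two instances of one scalar
problem, the estimation of a Gaussian input error. Adding independent Gaussian
noise to the input of that problem adds an orthogonal term to its extrinsic
error. This one relation yields the reduction and the monotonicity for both
modules. The proof uses no asymptotic Gaussianity, sufficient statistics,
determinants, or derivatives with respect to the noise level. It also covers a
flat spectrum, for which the covariance matrices are singular.
\end{abstract}

\begin{IEEEkeywords}
Compressed sensing, orthogonal/vector approximate message-passing, long memory,
state evolution, orthogonality principle.
\end{IEEEkeywords}

\section{Introduction}
\subsection{Motivation}
\IEEEPARstart{L}{et} an unknown vector $\boldsymbol{x}\in\mathbb{R}^{N}$ be
observed through a known matrix $\boldsymbol{A}\in\mathbb{R}^{M\times N}$ as
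\begin{equation} \label{model}
\boldsymbol{y}=\boldsymbol{A}\boldsymbol{x}+\boldsymbol{w},
\end{equation}
where the noise $\boldsymbol{w}$ has power $\sigma^{2}>0$ per element.
Orthogonal approximate message-passing (OAMP)~\cite{Ma17}, also known as vector
AMP~\cite{Rangan19}, estimates $\boldsymbol{x}$ by alternating between a linear
filter (module~A) and a scalar denoiser (module~B). For right-orthogonally
invariant $\boldsymbol{A}$, its mean-square error (MSE) in the large system limit
obeys scalar recursions called state evolution~\cite{Rangan19,Takeuchi20}.

To study the convergence of these recursions, Takeuchi~\cite{Takeuchi22}
introduced long-memory (LM) OAMP, in which each module combines all the messages
it has received with the weights of \cite{Liu22}. The state evolution of LM-OAMP
tracks the error covariance of every pair of iterations. The main result,
\cite[Theorem~3]{Takeuchi22}, makes two claims for the Bayes-optimal choice of
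modules. One is a \emph{reduction}: the covariance of two iterations equals the
OAMP variance at the later one. The other is \emph{convergence} to a fixed point
(FP).

The proof in \cite{Takeuchi22} (see also \cite{Takeuchi22c}) takes the positive
definiteness of the covariance matrices from a general large-system
theorem~\cite{Takeuchi21}. It then uses Gaussian sufficient statistics, a
determinant formula, a trace calculation for module~A, and a separate
posterior-covariance argument for module~B. Liu \emph{et al.}~\cite{LiuSS}
recovered the result within a theory of sufficient-statistic memory AMP. They
derive the covariance pattern, which they call L-banded, from the orthogonality
properties of the optimal nonlinear and linear estimators, and obtain
monotonicity from the Cauchy--Schwarz inequality. Their framework also rests on
the asymptotic Gaussianity in \cite{Takeuchi21}.

A more direct route is known for the scalar recursions alone. Ma and
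Ping~\cite[Lemma~2]{Ma17} had already shown that both variance transfer functions
are monotone, by differentiating each minimum MSE (MMSE) with respect to the noise
level and applying Jensen's inequality. Tan, Yang, and Rush~\cite{Tan26} use
monotonicity to identify the limit as the largest FP, and \c{C}akmak
\emph{et al.}~\cite[Lemma~1]{Cakmak26} prove convergence in a multiuser setting.
Monotonicity does not determine the off-diagonal covariances, however. Completing
this route with the calculations in \cite{Takeuchi22} takes four arguments: one
for monotonicity and one for the covariances in each of the two modules.

\subsection{Contributions}
The first contribution is a proof of the whole of \cite[Theorem~3]{Takeuchi22}
(Theorem~\ref{theorem_main}) in which one orthogonality relation
(Lemma~\ref{lemma_main}) replaces these four arguments. We let each module
estimate the \emph{error} in its input, rather than the signal. The two modules
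then become the same scalar problem, even when
$\boldsymbol{A}^{\T}\boldsymbol{A}$ has zero eigenvalues. Let $R$ be the extrinsic
error in this problem, and let $R'$ be the extrinsic error after independent
Gaussian noise is added to the input. We show that
\begin{equation} \label{key}
\E[(R'-R)R]=0.
\end{equation}
Read as $\E[R'R]=\E[R^{2}]$, this is the reduction. Read as
$\E[R'^{2}]-\E[R^{2}]=\E[(R'-R)^{2}]$, it is the monotonicity.

The second contribution concerns the matrix inverses in LM-OAMP. The proof of
Theorem~\ref{theorem_main} does not need them to exist. The equality case of
Lemma~\ref{lemma_main} shows that they do exist under the assumptions in
\cite{Takeuchi22}, except for a flat spectrum
(Proposition~\ref{proposition_inverse}).

Several ingredients have precedents. Deriving the covariance pattern from
orthogonality, and monotonicity from that pattern, is due to
\cite{Takeuchi22,LiuSS}. The fact that a constant last row makes combining
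useless, even for a singular matrix, is in \cite{LiuSS}. Relation~(\ref{key}) is
a form of the optimality of the extrinsic estimator among divergence-free
estimators~\cite[Lemma~1]{Ma17}; see also \cite[Proposition~2]{Takeuchi22} and
\cite{Dudeja24}. Our competitor is the same module run on a noisier input. For
module~B, the monotonicity is a special case of Stam's inequality~\cite{Stam59},
and the argument is akin to Blachman's proof of it~\cite{Blachman65}. A common
form for the two modules in terms of Fisher information appears in
\cite{Wadayama26}. None of these results is assumed below.

Like \cite[Theorem~3]{Takeuchi22}, our theorem is a statement about deterministic
recursions. That these recursions describe the algorithms in the large system
limit is a separate result~\cite{Rangan19,Takeuchi20},
\cite[Theorem~2]{Takeuchi22}, which is neither used nor reproved here.

\subsection{Organization}
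Section~\ref{sec2} proves the orthogonality relation. Section~\ref{sec3} recalls
the two modules of LM-OAMP and identifies each with the model of
Section~\ref{sec2}. Section~\ref{sec4} states the recursions and the main theorem,
and Section~\ref{sec5} gives conclusions. The appendices prove the theorem and
the invertibility result.

\subsection{Notation}
The all-one vector is $\boldsymbol{1}$, and $\mathcal{N}(0,v)$ is the zero-mean
Gaussian distribution with variance $v$. Iteration indices start at zero.
Square-integrable random variables $S$ and $T$ are called orthogonal if
$\E[ST]=0$. A prime denotes a derivative only in $f_{v}'$.

\section{Preliminaries} \label{sec2}
\subsection{Measurement Model}
Fix a pair $(G,U)$ of real random variables. For $v>0$, let
$Z\sim\mathcal{N}(0,v)$ be independent of $(G,U)$. We estimate $Z$ from
\begin{equation} \label{scalar_model}
Y=(G,\;GZ+U).
\end{equation}
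The posterior error and its relative power are
\begin{equation} \label{xi}
D=Z-\E[Z|Y],\qquad
\xi(v)=\frac{\E[D^{2}]}{v}=\frac{\E[DZ]}{v},
\end{equation}
where the last equality holds since $D$ is orthogonal to $\E[Z|Y]$. In this
section we suppose that $0<\xi(v)<1$ for all $v>0$. This is verified for both
modules in Section~\ref{sec3}.

\subsection{Extrinsic Error}
Define the extrinsic error and the transfer function by
\begin{align}
R&=\frac{D-\xi(v)Z}{1-\xi(v)}=Z-\frac{\E[Z|Y]}{1-\xi(v)}, \label{R}\\
\phi(v)&=\frac{v\xi(v)}{1-\xi(v)}
=\left(\frac{1}{v\xi(v)}-\frac{1}{v}\right)^{-1}. \label{phi}
\end{align}
Let $(Z',Z)$ be a zero-mean Gaussian pair, independent of $(G,U)$, with variances
$u,v>0$ and covariance $c$. Construct $Y'$, $D'$, and $R'$ from $Z'$, using the
same $(G,U)$ and with $u$ in place of $v$. Put $P(u,v,c)=\E[D'D]$ and
\begin{equation} \label{K}
K(u,v,c)=\frac{P(u,v,c)-\xi(u)\xi(v)c}{\{1-\xi(u)\}\{1-\xi(v)\}}.
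\end{equation}

\begin{lemma}[Orthogonality] \label{lemma_main}
Let $u\geq v>0$ and $c=v$. Then,
\begin{align}
K(u,v,v)&=\phi(v), \label{reduction}\\
\phi(u)-\phi(v)&=\E[(R'-R)^{2}]. \label{Pythagoras}
\end{align}
\end{lemma}
\begin{IEEEproof}
By (\ref{xi}) and (\ref{R}), $R$ is orthogonal to $Z$. It is also orthogonal to
$Z'$, because $Z'-(c/v)Z$ has zero mean and is independent of $(Z,G,U)$. In the
same way, using $Z-(c/u)Z'$, we see that $R'$ is orthogonal to $Z'$ and $Z$.
Substituting $D=\{1-\xi(v)\}R+\xi(v)Z$ and its primed version into (\ref{K})
therefore gives $K(u,v,c)=\E[R'R]$. The special case $Z'=Z$ gives
$\E[R^{2}]=\phi(v)$, and likewise $\E[R'^{2}]=\phi(u)$. Thus, both claims follow
from (\ref{key}).

Since $c=v$, the difference $\Delta=Z'-Z$ is independent of $(Z,G,U)$, so that
$\E[D|Y,\Delta]=0$. The measurement $Y'=(G,\;GZ+U+G\Delta)$ is a function of
$(Y,\Delta)$. By the second expression in (\ref{R}), so is $R'-R$. Hence $R'-R$ is
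orthogonal to $D$. We have seen that it is orthogonal to $Z$. Since $R$ is a
linear combination of $D$ and $Z$, (\ref{key}) holds.
\end{IEEEproof}

\begin{corollary} \label{corollary_phi}
The function $\phi$ is non-decreasing and right-continuous on $(0,\infty)$.
\end{corollary}
\begin{IEEEproof}
Monotonicity follows from (\ref{Pythagoras}). Write $Z=\sqrt{v}Z_{0}$ with
$Z_{0}\sim\mathcal{N}(0,1)$. Bounded continuous functions are dense in $L^{2}$, so
$v\xi(v)$ is the infimum of $\E[\{Z-g(Y)\}^{2}]$ over such functions $g$. Each of
these expectations is continuous in $v$ by dominated convergence. Thus $\xi$ is
upper semicontinuous, and by (\ref{phi}) so is $\phi$. A non-decreasing upper
semicontinuous function is right-continuous.
\end{IEEEproof}

\section{Long-Memory OAMP} \label{sec3}
\subsection{Outline}
We consider the setting of \cite[Theorem~3]{Takeuchi22}: full memory, no
additional damping, the linear MMSE filter, and the posterior mean denoiser. Only
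the following parts of \cite[Assumptions~1--5]{Takeuchi22} are needed.

\begin{assumption} \label{assumption_x}
Each signal element is distributed as a random variable $X$ with $\E[X]=0$ and
$\E[X^{2}]=1$.
\end{assumption}

\begin{assumption} \label{assumption_A}
As $N\to\infty$ with $M/N$ fixed, the empirical eigenvalue distribution of
$\boldsymbol{A}^{\T}\boldsymbol{A}$ tends almost surely to the law of a random
variable $\Lambda\geq0$ with $\E[\Lambda]=1$.
\end{assumption}

In iteration $t$, a module first combines its incoming messages. If their error
covariance matrix is $\boldsymbol{V}_{t}=(V_{i,j})_{i,j=0}^{t}$, it uses weights
$\boldsymbol{\zeta}_{t}=(\zeta_{0,t},\ldots,\zeta_{t,t})^{\T}$ such that
\begin{equation} \label{weights}
\boldsymbol{1}^{\T}\boldsymbol{\zeta}_{t}=1,\qquad
\boldsymbol{V}_{t}\boldsymbol{\zeta}_{t}
\hbox{ is a multiple of }\boldsymbol{1}.
\end{equation}
For positive definite $\boldsymbol{V}_{t}$, the only solution is
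$\boldsymbol{V}_{t}^{-1}\boldsymbol{1}/
(\boldsymbol{1}^{\T}\boldsymbol{V}_{t}^{-1}\boldsymbol{1})$, which is the choice
in \cite{Takeuchi22}. Otherwise, any solution is allowed. The combined messages
have error covariance
\begin{equation} \label{suf}
V_{t',t}^{\suf}=\sum_{i=0}^{t'}\sum_{j=0}^{t}\zeta_{i,t'}V_{i,j}\zeta_{j,t}.
\end{equation}

The module then computes a posterior estimate and applies the Onsager correction.
In state evolution, these steps are specified by an Onsager coefficient $\xi$ and
a posterior error covariance $P$, and the outgoing covariance is given by
formula~(\ref{K}). We recall $\xi$ and $P$ for each module and check that they
coincide with those of Section~\ref{sec2} for a suitable $(G,U)$. Subscripts A and
B on $\xi$, $P$, $K$, and $\phi$ indicate the module.

\subsection{Module A (Linear Estimation)}
For input variance $v$, the filter is
$\boldsymbol{W}_{v}=v(\sigma^{2}\boldsymbol{I}
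+v\boldsymbol{A}\boldsymbol{A}^{\T})^{-1}\boldsymbol{A}$. Let
\[
\boldsymbol{Q}_{v}=\boldsymbol{I}-\boldsymbol{W}_{v}^{\T}\boldsymbol{A}
=\sigma^{2}(\sigma^{2}\boldsymbol{I}+v\boldsymbol{A}^{\T}\boldsymbol{A})^{-1}.
\]
In \cite{Takeuchi22}, $\xi_{\mA}$ and $P_{\mA}$ are the limits of
$N^{-1}\mathrm{Tr}(\boldsymbol{Q}_{v})$ and
$N^{-1}\mathrm{Tr}(c\boldsymbol{Q}_{u}\boldsymbol{Q}_{v}
+\sigma^{2}\boldsymbol{W}_{v}^{\T}\boldsymbol{W}_{u})$, that is,
\begin{align}
\xi_{\mA}(v)&=\E\left[\frac{\sigma^{2}}{\sigma^{2}+v\Lambda}\right],
\label{xi_A}\\
P_{\mA}(u,v,c)&=\E\left[\frac{\sigma^{4}c+\sigma^{2}uv\Lambda}
{(\sigma^{2}+u\Lambda)(\sigma^{2}+v\Lambda)}\right]. \label{P_A}
\end{align}

Take $G=\sqrt{\Lambda}$ and an independent $U\sim\mathcal{N}(0,\sigma^{2})$ in
(\ref{scalar_model}). Given $G$, the model is Gaussian, so that
\begin{equation} \label{D_A}
D=\frac{\sigma^{2}Z-v\sqrt{\Lambda}\,U}{\sigma^{2}+v\Lambda}.
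\end{equation}
Hence $\E[DZ]/v$ is (\ref{xi_A}) and $\E[D'D]$ is (\ref{P_A}), as required.
Jensen's inequality and $\E[\Lambda]=1$ give
$\sigma^{2}/(\sigma^{2}+v)\leq\xi_{\mA}(v)<1$. In particular,
\begin{equation} \label{bound_A}
\phi_{\mA}(v)\geq\sigma^{2}.
\end{equation}

\subsection{Module B (Nonlinear Estimation)}
For input variance $v$, the denoiser is $f_{v}(s)=\E[X|X+Z=s]$. With the Gaussian
pair $(Z',Z)$ independent of $X$, the definitions in \cite{Takeuchi22} are
$\xi_{\mB}(v)=\E[f_{v}'(X+Z)]$ and
\begin{equation} \label{P_B}
P_{\mB}(u,v,c)=\E[\{f_{u}(X+Z')-X\}\{f_{v}(X+Z)-X\}].
\end{equation}

Take $G=1$ and $U=X$ in (\ref{scalar_model}). Since
$\E[Z|Y]=X+Z-f_{v}(X+Z)$, we have $D=f_{v}(X+Z)-X$, so that $\E[D'D]$ is
(\ref{P_B}). Bayes' rule reads
\[
f_{v}(s)=\frac{\E[Xe^{(2sX-X^{2})/(2v)}]}{\E[e^{(2sX-X^{2})/(2v)}]}.
\]
The integrands and their $s$-derivatives are bounded in $X$, locally uniformly in
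$s$. Differentiating yields the classical identity
$vf_{v}'(s)=\mathrm{Var}(X|X+Z=s)$~\cite{Hatsell71}. Hence
$\xi_{\mB}(v)=\E[D^{2}]/v$, as required.

The posterior variance is positive, because the posterior has a positive density
with respect to the non-degenerate law of $X$. The linear estimator $s/(1+v)$ has
MSE $v/(1+v)$. Thus $0<\xi_{\mB}(v)\leq1/(1+v)$, and in particular
\begin{equation} \label{bound_B}
0<\phi_{\mB}(v)\leq1.
\end{equation}

Finally, the initial message to module~A is zero and has error $-X$. Its error
covariance with an output of module~B is defined in \cite{Takeuchi22} as
\begin{equation} \label{K_0}
K_{0}(v)=\frac{\E[X\{X-f_{v}(X+Z)\}]}{1-\xi_{\mB}(v)}.
\end{equation}
Since $D$ is orthogonal to $f_{v}(X+Z)$, the numerator is $\E[D^{2}]$. Therefore,
$K_{0}=\phi_{\mB}$.

\section{Theoretical Analysis} \label{sec4}
\subsection{State Evolution}
We write $a_{t',t}$ and $b_{t',t}$ for the symmetric arrays denoted in
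\cite{Takeuchi22} by $\bar{v}_{\mA\to\mB,t',t}$ and $\bar{v}_{\mB\to\mA,t',t}$.
Applying (\ref{weights}) and (\ref{suf}) to each array defines $a_{t',t}^{\suf}$
and $b_{t',t}^{\suf}$. The recursions for Bayes-optimal LM-OAMP are $b_{0,0}=1$
and, for $0\leq t'\leq t$,
\begin{align}
a_{t',t}&=K_{\mA}(b_{t',t'}^{\suf},b_{t,t}^{\suf},b_{t',t}^{\suf}),
\label{SE_A}\\
b_{t'+1,t+1}&=K_{\mB}(a_{t',t'}^{\suf},a_{t,t}^{\suf},a_{t',t}^{\suf}),
\label{SE_B}\\
b_{0,t+1}&=K_{0}(a_{t,t}^{\suf}). \label{SE_0}
\end{align}
The recursions for Bayes-optimal OAMP are
\begin{equation} \label{SE_OAMP}
b_{0}=1,\qquad a_{t}=\phi_{\mA}(b_{t}),\qquad b_{t+1}=\phi_{\mB}(a_{t}).
\end{equation}
An FP is a pair $(a,b)$ of positive numbers with $a=\phi_{\mA}(b)$ and
$b=\phi_{\mB}(a)$.

\subsection{Reduction and Convergence}
\begin{theorem}[Bayes-Optimal LM-OAMP] \label{theorem_main}
Under Assumptions~\ref{assumption_x} and~\ref{assumption_A}, the
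recursions~(\ref{SE_A})--(\ref{SE_0}) are well defined and have the following
properties:
\begin{itemize}
\item For all $0\leq t'\leq t$, we have $a_{t',t}=a_{t}$ and $b_{t',t}=b_{t}$.
\item The sequences $\{a_{t}\}$ and $\{b_{t}\}$ are non-increasing, and their
limit $(a_{*},b_{*})$ is the componentwise largest FP. In particular,
$(a_{t',t},b_{t'+1,t+1})\to(a_{*},b_{*})$ as $t\to\infty$, uniformly in
$t'\leq t$.
\end{itemize}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{proof_main}.
\end{IEEEproof}

Theorem~\ref{theorem_main} contains both claims of \cite[Theorem~3]{Takeuchi22}.
It requires no moments of $X$ beyond the second, no compact support for
$\Lambda$, and neither Lipschitz continuity nor nonlinearity of the denoiser.

\begin{corollary}[Bayes-Optimal OAMP] \label{corollary_OAMP}
Under the same assumptions, the recursions~(\ref{SE_OAMP}) converge to an FP, and
the predicted MSE $a_{t}\xi_{\mB}(a_{t})$ converges monotonically to
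$(1/a_{*}+1/b_{*})^{-1}$.
\end{corollary}
\begin{IEEEproof}
By (\ref{phi}), the MSE equals $(1/a_{t}+1/b_{t+1})^{-1}$. Apply
Theorem~\ref{theorem_main}.
\end{IEEEproof}

This is the convergence statement in \cite[Corollary~2]{Takeuchi22}. That
corollary also quotes from \cite{Ma17} the Bayes-optimality of a unique FP, which
we do not revisit.

\subsection{Invertibility}
It remains to say when the weights~(\ref{weights}) can be written with matrix
inverses, as they are in \cite{Takeuchi22}.

\begin{proposition} \label{proposition_inverse}
Let Assumptions~\ref{assumption_x} and~\ref{assumption_A} hold.
\begin{itemize}
\item If $\Lambda$ is not almost surely constant and every denoiser $f_{a_{t}}$ is
nonlinear, then $(a_{i,j})_{i,j=0}^{t}$ and $(b_{i,j})_{i,j=0}^{t}$ are positive
definite for all $t$.
\item If $\Lambda=1$ almost surely, then $a_{i,j}=\sigma^{2}$ for all $i,j$.
\end{itemize}
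\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{proof_inverse}.
\end{IEEEproof}

Nonlinearity is part of \cite[Assumption~5]{Takeuchi22}, but the assumptions there
do not exclude the second case. It occurs for a square Haar orthogonal
$\boldsymbol{A}$, where module~A returns $\boldsymbol{A}^{\T}\boldsymbol{y}$ in
every iteration. The positive definiteness stated in
\cite[Theorem~1]{Takeuchi22} then fails for $t\geq1$, so a convention such as
(\ref{weights}) is needed to define the recursions. Theorem~\ref{theorem_main}
holds in both cases.

\section{Conclusions} \label{sec5}
Both modules of Bayes-optimal OAMP estimate a Gaussian input error from a scalar
linear measurement. Independent Gaussian noise added to the input of such a module
produces an orthogonal increment in its extrinsic error. The reduction of LM-OAMP
to OAMP and the monotonicity of state evolution are the two readings of this fact.
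Since Lemma~\ref{lemma_main} restricts the law of $(G,U)$ only through
$0<\xi<1$, it applies to any other module of the form~(\ref{scalar_model}). It
does rely on exact conditional means, and makes no claim about mismatched
denoisers or finite-sized systems.

\appendices
\section{Proof of Theorem~\ref{theorem_main}} \label{proof_main}
We first treat the scalar recursions. By (\ref{bound_B}), $b_{1}\leq b_{0}$. Since
$\phi_{\mA}$ and $\phi_{\mB}$ are non-decreasing
(Corollary~\ref{corollary_phi}), both sequences in (\ref{SE_OAMP}) are
non-increasing. By (\ref{bound_A}), $a_{t}\geq\sigma^{2}$ and
$b_{t+1}\geq\phi_{\mB}(\sigma^{2})>0$. The sequences therefore have positive
limits, which form an FP by right-continuity. Any FP $(a,b)$ has $b\leq1=b_{0}$ by
(\ref{bound_B}), and hence $a\leq a_{t}$ and $b\leq b_{t}$ for all $t$. Thus, the
limit is the largest FP.

We next evaluate the combining step. Suppose that $V_{i,j}=v_{\max\{i,j\}}$ for
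all $i,j\leq t$. The last row and column of $\boldsymbol{V}_{t}$ are then
constant, equal to $v_{t}$. The column shows that $(0,\ldots,0,1)^{\T}$ solves
(\ref{weights}), and the row shows that every solution has
$\boldsymbol{V}_{t}\boldsymbol{\zeta}_{t}=v_{t}\boldsymbol{1}$. The same holds with
any smaller index in place of $t$. Since the weights sum to one, (\ref{suf}) gives
\begin{equation} \label{no_memory}
V_{\tau',\tau}^{\suf}=v_{\tau}\quad\hbox{for all $\tau'\leq\tau\leq t$.}
\end{equation}

Finally, we prove by induction on $t$ that $b_{i,j}=b_{\max\{i,j\}}$ for all
$i,j\leq t$. This is true for $t=0$. Assume it for $t$, and let
$\tau'\leq\tau\leq t$. Since $b_{\tau'}\geq b_{\tau}$, (\ref{no_memory}) and
(\ref{reduction}) turn (\ref{SE_A}) into
\[
a_{\tau',\tau}=K_{\mA}(b_{\tau'},b_{\tau},b_{\tau})
=\phi_{\mA}(b_{\tau})=a_{\tau}.
\]
Thus, (\ref{no_memory}) also applies to the array $a$. Since
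$a_{\tau'}\geq a_{\tau}$, (\ref{SE_B}) and (\ref{SE_0}) likewise become
\begin{align*}
b_{\tau'+1,\tau+1}&=K_{\mB}(a_{\tau'},a_{\tau},a_{\tau})
=\phi_{\mB}(a_{\tau})=b_{\tau+1},\\
b_{0,\tau+1}&=K_{0}(a_{\tau})=b_{\tau+1}.
\end{align*}
This is the claim for $t+1$. At every step the weights exist, their choice does not
affect the result, and $K$ is evaluated at the variances and covariance of a
Gaussian pair. Hence the recursions are well defined, and the theorem follows.

\section{Proof of Proposition~\ref{proposition_inverse}} \label{proof_inverse}
If $\Lambda=1$, then (\ref{xi_A}) gives $\phi_{\mA}\equiv\sigma^{2}$, and the second
claim follows from Theorem~\ref{theorem_main}.

For the first claim, suppose that $\phi(u)=\phi(v)$ for some $u>v$. By
(\ref{Pythagoras}), $R'=R$ almost surely, where $Z'=Z+\Delta$ and
$\Delta\sim\mathcal{N}(0,u-v)$ is independent of $(Z,G,U)$.

In module~A, $R$ does not involve $\Delta$, while (\ref{D_A}) shows that $R'$ is
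affine in $\Delta$ with slope
\[
\frac{\sigma^{2}/(\sigma^{2}+u\Lambda)-\xi_{\mA}(u)}{1-\xi_{\mA}(u)}.
\]
This slope must vanish almost surely, so $\Lambda$ is constant.

In module~B, let $S=X+Z$ and
$g_{v}(s)=\{f_{v}(s)-\xi_{\mB}(v)s\}/\{1-\xi_{\mB}(v)\}$. Then $R=g_{v}(S)-X$, so
$g_{u}(S+\Delta)=g_{v}(S)$ almost surely. Both functions are continuous, and
$(S,\Delta)$ has a positive density on $\mathbb{R}^{2}$. Hence
$g_{u}(s+d)=g_{v}(s)$ for all real $s$ and $d$. Taking $d=-s$ shows that $g_{v}$ is
constant. The constant is $\E[g_{v}(S)]=0$, so $f_{v}$ is linear.

Under the hypotheses of the first claim, it follows that $b_{t+1}<b_{t}$ implies
$a_{t+1}<a_{t}$, which in turn implies $b_{t+2}<b_{t+1}$. Moreover, $b_{1}<b_{0}$,
because $\phi_{\mB}(a_{0})=1$ would make the linear estimator $s/(1+a_{0})$ optimal
and hence equal to $f_{a_{0}}$. Both sequences are therefore strictly decreasing.

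Now let $V_{i,j}=v_{\max\{i,j\}}$ with $v_{0}>\cdots>v_{t}>0$. For
$\boldsymbol{q}\in\mathbb{R}^{t+1}$ with partial sums $p_{k}=q_{0}+\cdots+q_{k}$,
we have
\[
\boldsymbol{q}^{\T}\boldsymbol{V}_{t}\boldsymbol{q}
=\sum_{k=0}^{t-1}(v_{k}-v_{k+1})p_{k}^{2}+v_{t}p_{t}^{2},
\]
which is positive unless $\boldsymbol{q}=\boldsymbol{0}$. By
Theorem~\ref{theorem_main}, both covariance matrices have this form.

\begin{thebibliography}{99}

\bibitem{Ma17}
J.~Ma and L.~Ping, ``Orthogonal AMP,'' \emph{IEEE Access}, vol.~5,
pp.~2020--2033, 2017.

\bibitem{Rangan19}
S.~Rangan, P.~Schniter, and A.~K. Fletcher, ``Vector approximate message
passing,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~10, 2019.

\bibitem{Takeuchi20}
K.~Takeuchi, ``Rigorous dynamics of expectation-propagation-based signal recovery
from unitarily invariant measurements,'' \emph{IEEE Trans. Inf. Theory}, vol.~66,
no.~1, 2020.

\bibitem{Takeuchi22}
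K.~Takeuchi, ``On the convergence of orthogonal/vector AMP: Long-memory
message-passing strategy,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~12, 2022.
Statements are cited from arXiv:2111.05522.

\bibitem{Liu22}
L.~Liu, S.~Huang, and B.~M. Kurkoski, ``Memory AMP,'' \emph{IEEE Trans. Inf.
Theory}, vol.~68, no.~12, 2022.

\bibitem{Takeuchi22c}
K.~Takeuchi, ``On the convergence of orthogonal/vector AMP: Long-memory
message-passing strategy,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2022,
arXiv:2201.11335.

\bibitem{Takeuchi21}
K.~Takeuchi, ``Bayes-optimal convolutional AMP,'' \emph{IEEE Trans. Inf. Theory},
vol.~67, no.~7, 2021.

\bibitem{LiuSS}
L.~Liu, S.~Huang, Y.~Yang, Z.~Zhang, and B.~M. Kurkoski, ``Sufficient-statistic
memory AMP,'' arXiv:2112.15327.

\bibitem{Tan26}
B.~Tan, A.~Yang, and C.~Rush, ``Spectral dependence of convex regularization:
Fundamental limits under right-rotationally invariant designs,''
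arXiv:2608.07432, 2026.

\bibitem{Cakmak26}
B.~\c{C}akmak, H.~Yan, A.~Fengler, G.~Caire, and L.~Liu, ``An orthogonal
approximate message passing framework for multiuser communications,''
arXiv:2606.26777, 2026.

\bibitem{Dudeja24}
R.~Dudeja, S.~Liu, and J.~Ma, ``Optimality of approximate message passing
algorithms for spiked matrix models with rotationally invariant noise,''
arXiv:2405.18081, 2024.

\bibitem{Stam59}
A.~J. Stam, ``Some inequalities satisfied by the quantities of information of
Fisher and Shannon,'' \emph{Inf. Control}, vol.~2, no.~2, pp.~101--112, 1959.

\bibitem{Blachman65}
N.~M. Blachman, ``The convolution inequality for entropy powers,'' \emph{IEEE
Trans. Inf. Theory}, vol.~11, no.~2, pp.~267--271, 1965.

\bibitem{Wadayama26}
T.~Wadayama and T.~Takahashi, ``Score-based VAMP with Fisher-information-based
Onsager correction,'' arXiv:2601.07095, 2026.

\bibitem{Hatsell71}
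C.~Hatsell and L.~Nolte, ``Some geometric properties of the likelihood ratio,''
\emph{IEEE Trans. Inf. Theory}, vol.~17, no.~5, pp.~616--618, 1971.

\end{thebibliography}

\end{document}
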